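# Limit Laws for Fitting Tractable Convex Sets without Identifiability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soh and Chandrasekaran estimate a convex set from noisy values of its support function by least squares over the linear images of a simplex or a spectraplex. They prove asymptotic normality when the best linear map is unique up to symmetry and has a nondegenerate Hessian. We determine the limit law without these hypotheses for every set in the simplex model. If a polytope with $k\ge2$ vertices is fitted with $q>k$ vertices, then $k$ of the fitted vertices remain asymptotically normal with unchanged covariance. The others produce a squared error of order $(\log\log n)/n$, for which we give the exact centering and limit distribution. The Hausdorff error is a power of $n$ whose exponent stays random in the limit. For the spectraplex we prove asymptotic normality for almost every set in the model, and we find the exact order of the error whenever the matrix size is larger than necessary. For sets outside the model, we show that convergence can be arbitrarily slow.

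## 1 Introduction

A compact convex set $K\subset\mathbb R^d$ is determined by its support function $h_K(u)=\max_{x\in K}\langle x,u\rangle$. Suppose that we observe $Y_i=h_{K^\star}(u_i)+\varepsilon_i$ in $n$ random unit directions. Soh and Chandrasekaran [SC] proposed the estimator
$$\hat K_n\in\operatorname*{argmin}_{K\in\mathcal K}\ \sum_{i=1}^n\big(Y_i-h_K(u_i)\big)^2,\qquad \mathcal K=\{A(\mathcal C):A\text{ linear}\}.$$
Their two main choices of $\mathcal C$ are the simplex $\Delta^q$ and the spectraplex $\mathcal O^p$ of positive semidefinite $p\times p$ matrices with trace one. The first gives the polytopes with at most $q$ vertices. The second gives the sets with support function $\lambda_{\max}(A(u))$, where $A(u)=u_1A_1+\dots+u_dA_d$ is a symmetric pencil.

The main theorem of [SC, Theorem 3.4] says that the fitted map is asymptotically normal. It assumes that the population minimizers form one orbit under the symmetries of $\mathcal C$, together with differentiability, Hessian and Vapnik–Chervonenkis (VC) conditions. The orbit condition is restrictive. For a polytope with $2\le k\le q$ vertices it holds only when $q=k$, so the number of vertices must be known. In the plane it fails for almost every image of $\mathcal O^p$ when $p\ge3$.

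### 1.1 Our Contributions

Our main result, Theorem 3.1, gives the limit law for every polytope with $2\le k\le q$ vertices, whatever its dimension. Proposition 3.2 treats the remaining case of a point. For a full-dimensional polytope, the theorem implies
$$\frac{n\,\|h_{\hat K_n}-h_{K^\star}\|^2}{\log\log n}\longrightarrow 2\sigma^2(d-1)(q-k)\quad\text{in probability},$$
where $\sigma^2$ is the noise variance. It also identifies the fluctuations of order one. If $q>k$, the Hausdorff error is $n^{-\Theta_n}$, where $\Theta_n$ has an explicit nondegenerate limit law on $[\frac1{d+1},\frac12]$. Deleting the vertices with exterior angle below $1/\log n$ restores the normal limit of [SC] without knowledge of $k$.

Two corollaries give the limiting probability that a simplicial face is recovered and the exact penalty needed to select $k$ consistently.

For the spectraplex, Theorem 3.5 proves asymptotic normality for almost every pencil. Theorem 3.6 gives the exact order of the error for every set representable with smaller matrices. Proposition 3.7 shows that no rate holds in general when $K^\star\notin\mathcal K$.

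The results on overparametrized models use a noise moment of order greater than two, whereas [SC] uses only the variance. One case of Theorem 3.6 uses a moment of order greater than $d+1$.

### 1.2 Related Work

**1.2.1 Convex set regression.** Rates for the unconstrained problem are studied in [GKM, Gu, KRG]. Guntuboyina [Gu] also analyzes least squares over polytopes with a bounded number of vertices. Entropy bounds of this kind give parametric rates up to logarithmic factors, but no limit law.

**1.2.2 Max-affine and spectrahedral regression.** Ghosh et al. [GPGR] prove parameter recovery for max-affine regression with the correct number of pieces. O'Reilly and Chandrasekaran [OC] prove risk bounds for spectrahedral regression. We know of no earlier limit law for $\hat K_n$ at a polytope of positive dimension fitted with surplus vertices.

**1.2.3 Extreme values and loss of identifiability.** Feder [Fe] observed that surplus segments destroy normality in segmented regression. Iterated-logarithm centerings go back to Darling and Erdős [DE]. The closest precedent we know is the Gumbel limit for testing for one gradual change in a univariate regression [Ja]. Related effects occur in mixtures [Ha] and in scans over rectangles [Ka]. Our extreme value step uses the classical method of this literature. The appearance of flags together with $(\log n)^{d-1}$ is familiar from floating bodies and random polytopes [Sc, BB]. The use of semialgebraic VC classes is taken from [SC].

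### 1.3 Outline

Section 2 develops the geometric, algebraic and analytical tools. Section 3 states and proves the main results. Section 4 lists what remains open.

*Notation.* The uniform probability measure on $S^{d-1}$ is $\mu$, and $\|\cdot\|$ is the norm of $L^2(\mu)$. We put $\rho(K,K')=\|h_K-h_{K'}\|$ and $d_H(K,K')=\|h_K-h_{K'}\|_\infty$. The *exterior angle* of a vertex is the $\mu$-measure of its normal cone. Positive constants $c,C$ may depend on $K^\star$, $\mathcal C$ and the noise law. Throughout,
$$L=\log n,\qquad T=\sqrt L,\qquad R=\log L.$$

## 2 Problem Setup and Other Preliminaries

We make the following assumptions.

- **(A1)** We have $d\ge2$, and $\mathcal C$ is a simplex or a spectraplex.
- **(A2)** The pairs $(u_i,\varepsilon_i)$ are i.i.d., and $u_i\sim\mu$ is independent of $\varepsilon_i$.
- **(A3)** The noise is centered, has variance $\sigma^2>0$, and satisfies $\mathbb E|\varepsilon|^\beta<\infty$ for some $\beta>2$.

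In the proofs we rescale so that $\sigma=1$. The function $h_{\hat K_n}-h_{K^\star}$ maximizes
$$M_n(f)=\sum_i\big(2\varepsilon_if(u_i)-f(u_i)^2\big)$$
over $f=h_K-h_{K^\star}$, $K\in\mathcal K$. If $K^\star\in\mathcal K$, the maximum is nonnegative and $d_H(\hat K_n,K^\star)\to0$ almost surely [SC, Theorem 3.1].

For $x\in K$ we have $h_K\ge\langle x,\cdot\rangle$. Hence the sets with $\rho(K,K^\star)\le1$ lie in a fixed ball, and their support functions are uniformly Lipschitz. Integrating over a cap of radius $c\,d_H(K,K^\star)$ gives, for these sets,
$$d_H(K,K^\star)\le C\rho(K,K^\star)^{2/(d+1)}.\tag{1}$$

### 2.1 Geometric Aspects

In this subsection $K^\star=P$ is a polytope of dimension $m\ge1$ with the origin in its relative interior. Its vertices are $v_1,\dots,v_k$, with normal cones $N_1,\dots,N_k$. Put
$$\kappa=\min(m,d-1).$$
A *flag* $F$ is a chain of faces $F_0\subset\dots\subset F_\kappa$ with $\dim F_j=j$. Thus $F_\kappa$ is a facet if $m=d$, and is $P$ otherwise. Let $V_j$ be the set of vertices of $F_j$ outside $F_{j-1}$, with $V_0=F_0=\{v_0\}$. Define nonnegative convex functions
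$$D_j(u)=\sum_{v\in V_j}\big(h_P(u)-\langle v,u\rangle\big).$$

Let $\omega=h_P$ if $m=d$, and $\omega(u)=|u|$ otherwise. For $|x|\le C$ and $0\le\lambda\le\frac12$ we study the *hinge*
$$g_x^\lambda=(\psi_x+\lambda\omega)_+,\qquad \psi_x=\langle x,\cdot\rangle-h_P.$$

Let $x_\perp$ be the component of $x$ orthogonal to $P$. The barycentric subdivision gives a flag and a representation
$$x=\sum_{j=0}^\kappa\gamma_j\sum_{v\in V_j}v+x_\perp,\qquad\gamma_0\ge\dots\ge\gamma_\kappa\ge0,\qquad\sum_j|V_j|\gamma_j=1+t.$$
If $m=d$, we obtain this by scaling $x$ to the boundary of $P$. If $m<d$, we scale $x-x_\perp$ to the relative boundary only when it lies outside $P$, so that $t\ge0$ and $t\gamma_\kappa=0$. In both cases
$$g_x^\lambda=(a-B)_+,\qquad a=th_P+\langle x_\perp,\cdot\rangle+\lambda\omega,\qquad B=\sum_j\gamma_jD_j.$$
Put $s=\|a\|_\infty$. For a nonzero hinge we have $t\ge-\frac12$, so $\gamma_0\asymp1$.

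Let $\operatorname{vol}_B(s)$ be the volume of $E_s=\{|u|\le1:B(u)\le s\}$. By homogeneity, $\operatorname{vol}_B(Ms)\le M^d\operatorname{vol}_B(s)$ for $M\ge1$.

**Lemma 2.1.** *Every nonzero hinge satisfies*
$$\|g_x^\lambda\|^2\asymp s^2\operatorname{vol}_B(s).\tag{2}$$
*For $\varrho\le\frac12$ and $\eta\le\frac14$, the hinges with $\eta\varrho\le\|g\|\le\varrho$ can be split into at most $\eta^{-C}\log^\kappa(1/\varrho)$ classes, on each of which $\big\|\sup_{g,g'}|g-g'|\big\|\le C\eta\varrho$.*

*Proof.* For a function that is homogeneous of degree one, $\|g\|^2$ is a constant multiple of the integral of $g^2$ over the unit ball. This gives the upper bound in (2).

For the lower bound, there is a unit vector $u_0$ with $B(u_0)=0$ and $a(u_0)\ge cs$. If $m=d$, take the outer normal of $F_\kappa$. If $m<d$, then $s\le C(t+|x_\perp|+\lambda)$. A suitable vector orthogonal to $P$ gives $a(u_0)=|x_\perp|+\lambda$. When $t>0$, the outer normal of $F_{\kappa-1}$ within the span of $P$ gives $a(u_0)\ge ct$. Take the better of these two.

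Now $a$ is $Cs$-Lipschitz and $B$ is convex. For a small constant $c_0$ we therefore have $a-B\ge cs/2$ on $(1-c_0)u_0+c_0E_s$. This proves (2).

For the second assertion, note that $s\ge\eta\varrho$. Divide $[0,C]$ into $[0,\eta^2\varrho]$ and intervals whose endpoints have ratio $1+\eta$. Group the hinges by their flag and by the intervals containing the $\gamma_j$. There are $C/\eta$ choices for $\gamma_0$ and $\eta^{-C}\log(1/\varrho)$ choices for each other coefficient. Within a group,
$$|\gamma_j-\gamma_j'|\le\eta\gamma_j+\eta\min(s,s').\tag{3}$$
Thus $|B-B'|\le\eta B+C\eta\min(s,s')$ on the ball, and $\operatorname{vol}_{B'}(s')\asymp\operatorname{vol}_B(s')$. Since $\operatorname{vol}_B$ is nondecreasing, (2) shows that $s$ varies by a factor at most $C/\eta$ within the group.

The functions $a$ lie in a fixed finite-dimensional space. We can therefore split each group into $\eta^{-C}$ classes on which $\|a-a'\|_\infty\le\eta\min(s,s')$. On such a class, $|g-g'|\le C\eta s\,\mathbf 1\{B\le Cs\}$ on the ball. Apply (2) once more. ∎

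**Lemma 2.2.** *Let $r$ be small. Every compact convex $K$ with $\rho(K,P)\le r$ has extreme points $v_i'$ with $|v_i'-v_i|\le C_1r$ for $i\le k$. The pointwise supremum $H_r$ of $|h_K-h_P|$ over all such $K$ satisfies $\|H_r\|\le Cr\log^{\kappa/2}(1/r)$.*

*Proof.* The convex function $h_K-\langle v_i,\cdot\rangle$ has $L^2$ norm $O(r)$ on a fixed ball inside $N_i$. It is therefore $O(r)$ on a smaller concentric ball, and its subgradients at the center are $O(r)$. Take for $v_i'$ an extreme point of $K$ that is maximal in the direction of that center.

It follows that $-C_1r\le h_K-h_P\le\sup_{x\in K}g_x^0$. Moreover $\|g_x^0\|\le r$ for $x\in K$. Apply Lemma 2.1 with $\eta=\frac14$ and $\varrho=4^{-j}r$, $j\ge0$, and sum the squared norms of the envelopes of the classes. ∎

When the coefficients $\gamma_j$ have widely different sizes, a hinge has a universal shape. For a flag $F$ and $1\le j\le\kappa$ put
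$$w_j=\sum_{v\in V_j}(v_0-v),\qquad\xi_j=\langle w_j,u\rangle,\qquad\text{so that}\quad D_j=\xi_j+|V_j|D_0.$$
Since $F_{j-1}$ is a facet of $F_j$, the vectors $w_1,\dots,w_j$ form a basis of the direction space of $F_j$. For $v\in V_j$, the coefficient of $w_j$ in $v_0-v$ is positive.

Let $u^F$ be the component of $u$ orthogonal to $F_\kappa$. We use the coordinates
$$(\bar\xi,\bar u)=(\xi,u^F)/|u^F|\in\mathbb R^\kappa\times S^{d-\kappa-1},$$
in which $\mu$ has a smooth positive density $J(\bar\xi)$. Let $\mathcal E_F$ be the set of unit outer normals of $P$ along $F_\kappa$. It is one point if $m=d$, and a sphere $S^{d-m-1}$ otherwise.

For $\zeta=(F,y,\nu)$ with $y\in\mathbb R^\kappa$ and $\nu\in\mathcal E_F$, put $\bar y=\sum_jy_j$ and
$$\varphi_\zeta=c_*J^{-1/2}e^{\bar y/2}\Big(\langle\nu,\bar u\rangle-\sum_je^{y_j}\bar\xi_j\Big)_+\mathbf 1\{\bar\xi\ge0\}.$$
By scaling, a single constant $c_*$ gives $\|\varphi_\zeta\|=1$ for all $\zeta$. For a fixed flag, inner products are invariant under translations of $y$ and rotations of $\nu$. Intersecting the supports gives
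$$0\le\langle\varphi_{F,y,\nu},\varphi_{F,y',\nu'}\rangle\le Ce^{-|y-y'|_1/2}.\tag{4}$$

**Lemma 2.3.** *Let $\theta$ be small and put $\delta_j=e^{-y_j}$. Suppose that $0<s\le\theta\delta_1$, that $\delta_j\le\theta\delta_{j+1}$ for $j<\kappa$, and that $\delta_\kappa\le\theta$. Set*
$$x=v_0+s\Big(\nu-\sum_je^{y_j}w_j\Big).\tag{5}$$
*Then $\operatorname{dist}(x,P)=s$. For $\lambda\le cs$, both $g_x^\lambda$ and $\varphi_\zeta$ are supported on a set of measure at most $Ce^{-\bar y}$. With $c_F=c_*J(0)^{-1/2}$,*
$$\big\|c_Fs^{-1}e^{\bar y/2}g_x^0-\varphi_\zeta\big\|\le C\theta^{1/4}.$$
*If two such indices have different flags, then $\langle\varphi_\zeta,\varphi_{\zeta'}\rangle\le C\theta^{1/4}$.*

*Proof.* Put $\gamma_j=s/\delta_j$ for $j\ge1$ and $\gamma_0=1-\sum_{j\ge1}|V_j|\gamma_j\ge\frac12$. Then $x-s\nu\in F_\kappa$, which gives the distance. Also
$$\psi_x=s\langle\nu,u\rangle-\sum_{j\ge0}\gamma_jD_j=s\langle\nu,u\rangle-\sum_{j\ge1}\gamma_j\xi_j-D_0.\tag{6}$$
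Where $g_x^\lambda>0$, we have $D_0\le4s$ and $D_j\le2\delta_j$. Hence $g_x^\lambda$ is supported in the box
$$\{-C\theta\delta_j\le\xi_j\le2\delta_j\text{ for all }j\},$$
which has measure at most $Ce^{-\bar y}$. The same box supports
$$\tilde g=\Big(s\langle\nu,u\rangle-\sum_{j\ge1}\gamma_j\xi_j\Big)_+\mathbf 1\{\xi\ge0\}.$$
On the box, $|u^F|$ and $J/J(0)$ equal $1+O(\theta)$. Thus $c_Fs^{-1}e^{\bar y/2}\tilde g=(1+O(\theta))\varphi_\zeta$.

The *core* of the box is the part where $\langle\nu,u\rangle\ge\sqrt\theta$ and $\xi_j\ge\sqrt\theta\,\delta_j$ for all $j$. On the core, $\xi_j\le2\sqrt\theta\,\xi_{j+1}$, so $\langle v_0-v,u\rangle\asymp\xi_j$ for $v\in V_j$, $j\ge1$. A vertex $v\notin F_\kappa$ exists only if $m=d$, and then $\langle v_0-v,u\rangle\ge c\sqrt\theta$.

Thus $\langle v,u\rangle$ decreases strictly as we pass from $V_0$ to $V_1,\dots,V_\kappa$, and then to the remaining vertices. This has two consequences.

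- On the core $D_0=0$, so $g_x^0=\tilde g$ there.
- A point $u$ of the core determines the flag. Indeed, the vertices of $F_j$ form the largest superlevel set of $v\mapsto\langle v,u\rangle$ whose affine dimension is at most $j$. Cores of different flags are therefore disjoint.

Both $g_x^0$ and $\tilde g$ are at most $s\langle\nu,u\rangle_+$. Their squared integrals off the core are thus at most $C\sqrt\theta\,s^2e^{-\bar y}$. The last two assertions follow. ∎

Let $\mathcal Y_n$ be the set of $y\in\mathbb R^\kappa$ for which all the numbers
$$y_\kappa,\qquad y_j-y_{j+1}\ \ (j<\kappa),\qquad\tfrac12(L-\bar y)-y_1$$
are at least $T/2$. A *cell* is a set $\{F\}\times I\times\mathcal E_F$, where $I$ is a unit lattice cube meeting $\mathcal Y_n$.

For $\zeta$ in a cell and $R^{-2}\le\alpha\le R^2$, let $x(\zeta,\alpha)$ be the point (5) with
$$s=c_F\,\alpha\,n^{-1/2}e^{\bar y/2}.\tag{7}$$
Put $r=R/\sqrt n$ and $\lambda=Cr$, with $C$ so large that $\lambda\omega\ge C_1r$ on the sphere. For large $n$, Lemma 2.3 applies to $x(\zeta,\alpha)$ with $\theta=e^{-T/4}$, and $s/r\to\infty$ uniformly.

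Let $\ell=q-k\ge0$. Call a polytope *tame* if it is the convex hull of points
$$v_i+z_i/\sqrt n\quad(i\le k),\qquad x_j=x(\zeta_j,\alpha_j)\quad(j\le\ell),$$
where $|z_i|\le C_1R$ and any two of the $\zeta_j$ with the same flag satisfy $|y-y'|_1\ge T$. Write $P'$ for the hull of the first $k$ points, and put $f_z=\sum_i\langle z_i,\cdot\rangle\mathbf 1_{N_i}$.

**Lemma 2.4.** *For large $n$, every tame $K$ satisfies*
$$\Big\|\sqrt n(h_K-h_P)-f_z-\sum_j\alpha_j\varphi_{\zeta_j}\Big\|\le e^{-cT}.\tag{8}$$
*The inner products between distinct functions among $f_z,\varphi_{\zeta_1},\dots,\varphi_{\zeta_\ell}$ are $O(e^{-cT})$. All $q$ points are vertices. The first $k$ have exterior angles at least $c$, and the others at most $e^{-cT}$. If $\ell\ge1$, then $d_H(K,P)=\max_j\operatorname{dist}(x_j,P)$.*

*Proof.* The inner products are bounded by (4), Lemma 2.3 and the Cauchy–Schwarz inequality on the support of $\varphi_\zeta$.

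The function $f_0=h_{P'}-h_P$ is $O(r)$. It equals $f_z/\sqrt n$ outside an $O(r)$-neighborhood of the boundaries of the $N_i$. We have
$$h_K-h_P=f_0+\max_j(\psi_{x_j}-f_0)_+.$$
The function $(\psi_{x_j}-f_0)_+$ differs from $g_j=g^0_{x_j}$ by $O(r)$, and only on the support of $g_{x_j}^\lambda$. Moreover
$$0\le\sum_jg_j-\max_jg_j\le\sum_{i<j}\sqrt{g_ig_j}.$$
Lemma 2.3 and the inner product bounds now give (8).

If some $x_j$ were redundant, comparing (8) with and without it would give $\alpha_j\le2e^{-cT}$, which is false. Outside the supports of the $g^\lambda_{x_j}$ we have $h_K=h_{P'}$, and this gives the exterior angles. The last assertion holds because $\operatorname{dist}(x_j,P)/r\to\infty$. ∎

The next lemma shows that the other polytopes have much smaller covering numbers. This will rule out all interactions between surplus vertices.

**Lemma 2.5.** *Consider the polytopes $K$ that have at most $q$ vertices, satisfy $\rho(K,P)\le r$, and are not tame. If $\ell=0$ there are none. Otherwise, the functions $\sqrt n(h_K-h_P)$ can be covered by $L^{\kappa\ell-1/2}R^C$ balls of radius $C/R$.*

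*Proof.* Choose $k$ vertices by Lemma 2.2 and define $f_0$ as above. This settles the case $\ell=0$. In general,
$$h_K-h_P+\lambda\omega=\max(f_0+\lambda\omega,\ g_1,\dots,g_\ell),$$
where the $g_j$ are the hinges $g_x^\lambda$ of the other vertices, padded with zeros. Each has norm at most $\varrho=Cr$.

Take $\eta=R^{-2}$. At accuracy $C\eta r$ there are $R^C$ choices for $f_0$. By Lemma 2.1 there are $L^\kappa R^C$ choices for each $g_j$. We show that in each of the following situations one factor $L$ can be replaced by $T$.

1. *Some hinge has norm less than $\eta\varrho$.* Replace it by zero.

2. *Some hinge has $\gamma_1>e^{-T}$, or $\gamma_{j+1}>e^{-T}\gamma_j$ with $1\le j<\kappa$.* Given the interval of the preceding coefficient, only $TR^C$ intervals are available for this one.

3. *Some hinge has $s>e^{-T}\gamma_\kappa$.* Put $B^-=B-\gamma_\kappa D_\kappa$. Then $B^-\le B\le B^-+Ce^Ts$ on the ball, so
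$$ce^{-dT}\operatorname{vol}_{B^-}(s)\le\operatorname{vol}_B(s)\le\operatorname{vol}_{B^-}(s).$$
By (2), the intervals of $\gamma_0,\dots,\gamma_{\kappa-1}$ confine $s$ to a range $[s_-,e^{CT}s_-]$. The intervals for $\gamma_\kappa$ below $\eta s_-$ can be merged without affecting (3). Since $\gamma_\kappa<e^Ts$, only $TR^C$ intervals remain.

4. *None of the above occurs, but two hinges have $|\log(\gamma_1/\gamma_1')|\le2T$.* Given the first hinge, only $TR^C$ intervals are available for $\gamma_1'$.

It remains to show that $K$ is tame if none of these situations occurs. Consider one of its hinges. On $E_s$ we have $|\xi_j|\le Cs/\gamma_j\le Ce^{-T}$. Hence (2) gives $s\ge c\eta\varrho e^{T/2}$, which is much larger than $\lambda$.

We have $x=v_0-\sum_{j\ge1}\gamma_jw_j+tv_0+x_\perp$. If $m<d$, then $t=0$ because $\gamma_\kappa>0$, and $|x_\perp|\asymp s$. If $m=d$, then $t\asymp s$, and $v_0-h_P(\nu)\nu$ is a combination of the $w_j$. In both cases $x$ has the form (5), with a height $s'\asymp s$ and with $s'e^{y_j}=\gamma_j+O(s)$.

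Lemma 2.3 therefore applies. If $\alpha$ is defined from $s'$ by (7), it gives $\alpha\asymp\sqrt n\|g_x^\lambda\|$, so $\alpha\in[c/R,CR]$. Finally, $y_\kappa$ and the gaps $y_j-y_{j+1}$ are at least $T-C$, and
$$\tfrac12(L-\bar y)-y_1=-\log\gamma_1+O(\log R).$$
Thus $y\in\mathcal Y_n$. The same identity and the failure of situation 4 give the required separation. ∎

### 2.2 Algebraic Aspects

For a symmetric $p\times p$ pencil $A$, let $\Psi(A)$ be the polynomial $\det(tI-A(u))$. It determines $A(\mathcal O^p)$. Put
$$D=d\binom{p+1}2-\binom p2.$$

**Lemma 2.6.** *The Zariski closure $\mathcal V$ of the image of $\Psi$ has dimension $D$. For almost every $A$, the derivative $\Psi'(A)$ has rank $D$, and $\Psi(A)$ is an irreducible polynomial and a smooth point of $\mathcal V$.*

*Proof.* We may diagonalize $A_1$ without changing $\Psi(A)$, so $\dim\mathcal V\le D$.

Choose $a_1,\dots,a_p\in\mathbb R^d$ with distinct first coordinates and no three collinear, and put $t_i=t-\langle a_i,u\rangle$. Give $A(u)$ the diagonal entries $\langle a_i,u\rangle$ and the off-diagonal entries $\eta\langle b_{ij},u\rangle$, where $b_{ij}\in\{0\}\times\mathbb R^{d-1}$. Then
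$$\Psi(A)=\prod_it_i-\eta^2\sum_{i<j}\langle b_{ij},u\rangle^2\prod_{h\ne i,j}t_h+O(\eta^3).$$
Differentiate in the $D$ parameters $a_i,b_{ij}$ at $b_{ij}=(0,1,0,\dots,0)$. After rescaling and letting $\eta\to0$, the derivatives are
$$\langle a_i',u\rangle\prod_{h\ne i}t_h\qquad\text{and}\qquad u_2\langle b_{ij}',u\rangle\prod_{h\ne i,j}t_h.$$
Suppose a sum of these vanishes. On $\{t_i=t_j=0\}$ the coordinates $u_2,\dots,u_d$ are free and no other $t_h$ vanishes identically, so $b_{ij}'=0$. Restricting to $\{t_i=0\}$ then gives $a_i'=0$. Hence the generic rank is $D$.

The preimage of the singular locus of $\mathcal V$ is a proper algebraic set. For $d=2$, the number $D=p(p+3)/2$ is the dimension of the space of all ternary forms of degree $p$ that are monic in $t$. So $\Psi(A)$ is generically irreducible. For $d>2$, restrict to $u_3=\dots=u_d=0$. ∎

### 2.3 Analytical Aspects

In this subsection $K^\star=P\in\mathcal K$ is again a polytope with at least two vertices. Let $W$ be the centered Gaussian process on $L^2(\mu)$ with $\mathbb E\,W(f)W(g)=\langle f,g\rangle$. Put
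$$Q(f)=2W(f)-\|f\|^2,\qquad\mathcal F(\varrho)=\{\sqrt n(h_K-h_P):K\in\mathcal K,\ \sqrt n\,\rho(K,P)\le\varrho\},$$
and write $\hat f=\sqrt n(h_{\hat K_n}-h_P)$.

These functions belong to a semialgebraic family, which is a VC-subgraph class. Such a class with envelope $H$ can be covered by $(2/\eta)^C$ balls of radius $\eta\|H\|$ [vW, Theorem 2.6.7]. By Lemma 2.2, for $1\le\varrho\le L^d$ the class $\mathcal F(\varrho)$ can thus be covered by $(L/\eta)^C$ balls of radius $\eta\varrho$. Dudley's entropy bound gives
$$\mathbb E\sup_{\mathcal F(\varrho)}|W|\le C\varrho\sqrt{\log L},\qquad\mathbb E\sup_{\substack{f,f'\in\mathcal F(L^d)\\ \|f-f'\|\le\eta}}|W(f-f')|\le C\eta\sqrt{\log(L/\eta)}.\tag{9}$$

**Proposition 2.7.** *For each $n$, the process $W$ can be coupled with the data so that*
$$\sup_{f\in\mathcal F(L^d)}|M_n(f/\sqrt n)-Q(f)|=O_P(L^{-1/2}).$$
*Moreover $\|\hat f\|=O_P(\sqrt{\log L})$.*

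*Proof.* We may assume $\beta\le3$. Discretizing the linear map gives uniform $n^{-10}$-nets of size $n^C$. For the classes below, symmetrization and the maximal inequality for finitely many Rademacher sums therefore give
$$\mathbb E\sup_g\Big|\sum_i\big(g(u_i,\varepsilon_i)-\mathbb Eg\big)\Big|\le C\sqrt L\ \mathbb E\sup_g\Big(\sum_ig(u_i,\varepsilon_i)^2\Big)^{1/2}+O(1/n).\tag{10}$$

*Localization.* By (10) and Lemma 2.2, the expected supremum of $|M_n(f/\sqrt n)+\|f\|^2|$ over $\mathcal F(\varrho)$ is at most $C\varrho L^{(\kappa+1)/2}$ for $1\le\varrho\le c\sqrt n$. If $\varrho/2<\|\hat f\|\le\varrho$, this supremum is at least $\varrho^2/4$. Markov's inequality on dyadic shells, together with consistency, shows that $\hat f\in\mathcal F(L^d)$ with probability tending to one.

*Discretization.* Put $H=H_{L^d/\sqrt n}$. By (1) and Lemma 2.2,
$$n\,\mathbb E\big[(1+|\varepsilon|)H(u)\big]^\beta\le Cn\|H\|^2\|H\|_\infty^{\beta-2}\le n^{-c}.\tag{11}$$
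Let $g$ range over differences of elements of $\mathcal F(L^d)$. Apply (10) to $\varepsilon^2g^2/n$ and to $g^2/n$, using $(\sum a_i^4)^{1/2}\le(\sum|a_i|^\beta)^{2/\beta}$ and (11). Both $n^{-1}\sum\varepsilon_i^2g(u_i)^2$ and $n^{-1}\sum g(u_i)^2$ then differ from $\|g\|^2$ by a quantity whose expected supremum is at most $n^{-c}$.

Applying (10) again shows that $n^{-1/2}\sum\varepsilon_ig(u_i)=O_P(L^{-1/2})$ uniformly over $\|g\|\le1/L$. By (9), it now suffices to couple on a $1/L$-net of $\mathcal F(L^d)$, which has $N\le L^C$ points.

*Coupling.* Yurinskii's theorem [Po, Chapter 10] states the following. Let a sum of independent centered vectors in $\mathbb R^N$ have total third absolute moment $b$, and put $b'=bN\eta^{-3}$. Then the sum can be coupled within $3\eta$ of a Gaussian vector with the same covariance, except with probability $Cb'(1+|\log b'|)$.

Our summands $\Xi_i=n^{-1/2}\varepsilon_i(f(u_i))_f$ satisfy $\sum\mathbb E|\Xi_i|^\beta\le n^{-c}$ by (11). Truncate them at $|\Xi_i|\le1$ and recenter. Then $b\le8n^{-c}$, the sum changes by $n^{-c}$ in mean square, and its covariance changes by $n^{-c'}$ in trace norm. Centered Gaussian vectors with covariances $\Sigma,\Sigma'$ can be coupled at mean squared distance $\|\Sigma^{1/2}-\Sigma'^{1/2}\|_F^2\le\|\Sigma-\Sigma'\|_{\rm tr}$. The total coupling error is thus polynomially small. This proves the first assertion.

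It follows that $Q(\hat f)\ge-1$ with probability tending to one. By (9), for large $\varrho$ the probability that $Q\ge-1$ somewhere on the shell $\varrho/2<\|f\|\le\varrho$ is at most $C\sqrt{\log L}/\varrho$. Summing over dyadic shells proves the second assertion. ∎

Let $\operatorname{fl}(P)$ be the number of flags. Put $a_P=1$ if $m=d$, and $a_P=2\pi^{(d-m)/2}/\Gamma(\frac{d-m}2)$ otherwise. This is the measure of $\mathcal E_F$. Define
$$\begin{aligned}c_P&=\frac{2\,a_P\operatorname{fl}(P)\,(\kappa+2)^{(d-\kappa)/2}}{(4\pi)^{d/2}\,\kappa!\,(\kappa+2)!},\\ b_n&=2\kappa\log\log n+(d-2)\log(2\kappa\log\log n)+2\log c_P.\end{aligned}\tag{12}$$

The sets $\mathcal Y_n/L$ converge to the simplex
$$\Omega=\Big\{a\in\mathbb R^\kappa:0\le a_\kappa\le\dots\le a_1\le\tfrac12\Big(1-\sum_ja_j\Big)\Big\}.$$
Its vertices are $(1,\dots,1,0,\dots,0)/(i+2)$, with $i$ ones, for $0\le i\le\kappa$. Its volume is $2/(\kappa!(\kappa+2)!)$.

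Put $X(\zeta)=W(\varphi_\zeta)$, and let $X_{(1)}\ge X_{(2)}\ge\cdots$ be the maxima of $X$ over the individual cells. The *position* of a cell is $(F,y/L)$, where $y$ is the center of its cube. Let $\Gamma_1<\Gamma_2<\cdots$ be the arrival times of a unit-rate Poisson process.

**Proposition 2.8.** *Jointly over any fixed number of indices $j$, we have $X_{(j)}^2-b_n\Rightarrow-2\log\Gamma_j$, and the positions of the corresponding cells converge to i.i.d. uniform elements of $\{\text{flags}\}\times\Omega$. In the limit, the heights, the positions and the process $z\mapsto W(f_z)$ are independent.*

*Proof.* We use the tail formula for locally stationary Gaussian fields of index two ([CL], restated in [Ka, Section 3]). Suppose $\zeta\mapsto\varphi_\zeta$ is an injective $C^1$ immersion of a domain in $\mathbb R^{d-1}$ into the unit sphere of $L^2$, and $U$ is a compact set of positive Jordan measure. Then
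$$\mathbb P\Big(\max_UX>z\Big)\sim(2\pi)^{-d/2}\operatorname{Vol}(U)\,z^{d-2}e^{-z^2/2},\tag{13}$$
where $\operatorname{Vol}$ is the induced Riemannian volume. For a cell, use one chart outside an arbitrarily small cap of $\mathcal E_F$ and another on that cap. If $\mathcal E_F$ has two points, the two fields are independent.

*The volume of a cell.* Our map is injective, and it is $C^1$ by dominated convergence. By invariance we may compute at $y=0$. Put $h=\langle\nu,\bar u\rangle_+$ and $\bar\xi_0=h-\sum_{j\ge1}\bar\xi_j$. The simplex $\{\bar\xi_0,\dots,\bar\xi_\kappa\ge0\}$ has volume $h^\kappa/\kappa!$, and on it
$$\int\bar\xi_i\bar\xi_j=\frac{(1+\mathbf 1_{i=j})\,h^{\kappa+2}}{(\kappa+2)!}\qquad(0\le i,j\le\kappa).$$
The metric in the variables $y$ is therefore $\frac12I+\frac14\mathbf 1\mathbf 1^T$.

For a unit vector $\nu'\perp\nu$ we have $(\kappa+1)\int h^\kappa\langle\nu',\bar u\rangle^2\,d\bar u=\int h^{\kappa+2}\,d\bar u$. So the metric on $\mathcal E_F$ is $(\kappa+2)/2$ times the round metric. The cross terms vanish by symmetry. A cell thus has volume $a_P(\kappa+2)^{(d-\kappa)/2}2^{-d/2}$.

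By (12) and (13), the expected number of cells whose maximum exceeds $\sqrt{b_n+2x}$ tends to $e^{-x}$.

*Independence of the cells.* Shrink each cube concentrically by the factor $1-\eta$. By (13), this changes the expected number of exceedances by $O(\eta)+o(1)$. Next replace each cell by a grid of mesh $R^{-3/2}$. By Dudley's bound, this changes all maxima by $O_P(1/R)$, which is negligible at levels of order $\sqrt R$.

Correlations between different shrunken cells are at most some $r_*<1$, by injectivity, compactness, (4) and Lemma 2.3. Their sum over all pairs of grid points is at most $L^\kappa R^C$.

The normal comparison lemma [LLR, Theorem 4.2.1] bounds the change in a joint distribution function, at levels at least $z$, caused by setting these correlations $r_{ab}$ to zero. The bound is $C(r_*)\sum|r_{ab}|e^{-z^2/(1+r_*)}$. Here it is at most
$$L^{\kappa-2\kappa/(1+r_*)+o(1)}\longrightarrow0.$$

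Now split $\{\text{flags}\}\times\Omega$ into $N$ Jordan pieces of equal mass. Letting $\eta\to0$, we find that the normalized maxima $(X^2-b_n)/2$ over the pieces converge to independent variables with distribution function $\exp(-e^{-x}/N)$.

Comparing with the expected counts, the limiting probability that some piece contains two cells above level $x$ is at most $e^{-2x}/N$. Let $N\to\infty$ with the diameters of the pieces tending to zero. The highest cells then converge to the highest points of a Poisson process with uniform positions and height intensity $e^{-x}dx$. These heights are $-\log\Gamma_j$.

Finally, the projection of $\varphi_\zeta$ on the space $\{f_z\}$ has norm $O(e^{-cT})$. Subtracting it changes $X$ uniformly by $O_P(e^{-cT})$ and makes the field independent of all $W(f_z)$. ∎

## 3 Main Results

### 3.1 The Limit Law for Polytopes

Let $G_i=\int_{N_i}uu^T\,d\mu$. We use three independent families of random variables:

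- independent vectors $Z_i\sim\mathcal N(0,G_i^{-1})$, $i\le k$;
- the Poisson arrival times $\Gamma_j$;
- independent copies $\tau_j$ of $\sum_{i=0}^\kappa U_i/(i+2)$, where $(U_0,\dots,U_\kappa)$ is uniform on the probability simplex.

**Theorem 3.1.** *Assume (A1)–(A3). Let $\mathcal C=\Delta^q$, and let $K^\star=P$ be any polytope with $k$ vertices, $2\le k\le q$. Put $\ell=q-k$ and $\kappa=\min(\dim P,d-1)$, and let $b_n$ be given by (12).*

*With probability tending to one, $\hat K_n$ has exactly $q$ vertices, and exactly $k$ of them have exterior angle greater than $1/\log n$. These can be labelled $\hat v_1,\dots,\hat v_k$, and the others $\hat x_1,\dots,\hat x_\ell$, so that jointly*
$$\sqrt n\,(\hat v_i-v_i)\Rightarrow\sigma Z_i,$$
$$\frac n{\sigma^2}\rho(\hat K_n,P)^2-\ell b_n\Rightarrow\sum_{i=1}^kZ_i^TG_iZ_i-2\sum_{j=1}^\ell\log\Gamma_j,$$
$$-\frac{\log\operatorname{dist}(\hat x_j,P)}{\log n}\Rightarrow\tau_j.$$
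*If $\ell\ge1$, then also*
$$-\frac{\log d_H(\hat K_n,P)}{\log n}\Rightarrow\min_{j\le\ell}\tau_j.$$

The sum $\sum_iZ_i^TG_iZ_i$ has the law $\chi^2_{kd}$. The case $\ell=0$ is the normal limit of [SC] for polytopes.

**Example.** For any $k$-gon in the plane, $b_n=2\log\big(k\log n/(2\sqrt3\,\pi)\big)$ and $\tau_j$ is uniform on $[\frac13,\frac12]$. With one surplus vertex, the exponent of the Hausdorff error is therefore asymptotically uniform on this interval.

*Proof of Theorem 3.1.* Realize $Z=(Z_1,\dots,Z_k)$ by requiring $W(f_z)=\langle f_Z,f_z\rangle$ for all $z$. This gives the stated law.

The remainders in (8) have norm at most $e^{-cT}$ and covering numbers at most $(L/\eta)^C$. By Dudley's bound and Lemma 2.4, uniformly over tame $K$,
$$Q\big(\sqrt n(h_K-h_P)\big)=\|f_Z\|^2-\|f_z-f_Z\|^2+\sum_j\big(2\alpha_jX(\zeta_j)-\alpha_j^2\big)+O_P(e^{-cT}).\tag{14}$$

Take $z=Z$, let $\zeta_j$ be the maximizer in the $j$th highest cell, and take $\alpha_j=X_{(j)}$. By Proposition 2.8, with probability tending to one this defines a tame polytope whose function lies in $\mathcal F(R)$. Its value of $Q$ is $Q^*+O_P(e^{-cT})$, where
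$$Q^*=\|f_Z\|^2+\sum_{j\le\ell}X_{(j)}^2=(2\kappa\ell+o_P(1))\log L.$$

Next consider the functions in $\mathcal F(R)$ that come from polytopes that are not tame. Passing to the net of Lemma 2.5 changes $Q$ by $O_P(1)$, by (9). At a net point, $Q(f)\le W(f)^2/\|f\|^2$, which is the square of a standard normal variable. A union bound shows that $Q\le(2\kappa\ell-1+o_P(1))\log L$ on this whole class.

By Proposition 2.7, $\hat K_n$ is therefore tame with probability tending to one. Let $\hat z,\hat\zeta_j,\hat\alpha_j$ be its parameters. For $\alpha\ge0$ we have $2\alpha X-\alpha^2\le X_+^2-(\alpha-X_+)^2$. Comparing $\hat K_n$ with the polytope constructed above gives
$$\|f_{\hat z}-f_Z\|^2+\sum_j\big(\hat\alpha_j-X(\hat\zeta_j)_+\big)^2+\Big(\sum_jX_{(j)}^2-\sum_jX(\hat\zeta_j)_+^2\Big)\le O_P(L^{-1/2}).$$
The $\hat\zeta_j$ lie in distinct cells, so all three terms are nonnegative. Hence $\hat z-Z\to0$ in probability.

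Since $\hat\alpha_j\le R^2$, we also get $\sum\hat\alpha_j^2=\sum X_{(j)}^2+o_P(1)$. By Lemma 2.4 and (14),
$$\|\hat f\|^2=Q^*+o_P(1),\qquad M_n(\hat f/\sqrt n)=Q^*+o_P(1).\tag{15}$$

The gap $X_{(\ell)}^2-X_{(\ell+1)}^2$ has an almost surely positive limit. So, with probability tending to one, the $\hat\zeta_j$ lie in the $\ell$ highest cells. Label them in that order. By (7),
$$-\frac{\log\operatorname{dist}(\hat x_j,P)}L=\frac12\Big(1-\frac{\bar y}L\Big)+o(1),$$
where $y$ is the coordinate of $\hat\zeta_j$. The affine function $\frac12(1-\sum a_j)$ equals $1/(i+2)$ at the $i$th vertex of $\Omega$. Proposition 2.8 and Lemma 2.4 now give all the assertions. ∎

The only set in the simplex model not covered by Theorem 3.1 is a point.

**Proposition 3.2.** *Assume (A1)–(A3) and let $K^\star=\{0\}$. Then $\sqrt n\,\hat K_n/\sigma$ converges in law, in the Hausdorff metric, to the almost surely unique maximizer of $Q(h_K)$ over $K\in\mathcal K$. This maximizer is almost surely not $\{0\}$.*

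*Proof.* The model is a cone, so $\sqrt n\hat K_n$ maximizes $M_n(h_K/\sqrt n)$. Bounded parts of the model have compact Lipschitz parametrizations. On them the noise term converges weakly to $2W$ and the quadratic term converges uniformly. Applying this on $\{\|h_K\|=1\}$ and using homogeneity gives tightness.

A continuous Gaussian process with nondegenerate increments on a $\sigma$-compact metric space almost surely has at most one maximizer [KP, Lemma 2.6]. The argmax theorem therefore applies. The maximum is almost surely positive because the model contains all points. ∎

### 3.2 Preservation of Facial Structure and Model Selection

Say that a face $G$ of $P$ is *recovered* if $\operatorname{conv}\{\hat v_i:v_i\in G\}$ is a face of $\hat K_n$. For $q=k$, all proper simplicial faces are eventually recovered [SC, Theorem 3.9]. The next result covers every $q\ge k$.

**Corollary 3.3.** *In Theorem 3.1, let $\dim P=d$ and let $G$ be a proper face that is a simplex. The probability that $G$ is recovered tends to $1$ if $\dim G\le d-2$, and to $(1-d!/\operatorname{fl}(P))^{q-k}$ if $G$ is a facet.*

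**Example.** The experiments in [SC, Section 3.3] show broken facets when the octahedron is fitted with $\Delta^{12}$. Here $\operatorname{fl}(P)=48$, so each facet is recovered with limiting probability $(7/8)^6$. The squared error is $(24+o_P(1))\sigma^2(\log\log n)/n$.

*Proof of Corollary 3.3.* Let the unit vector $u$ expose $G$. Since the vertices of $G$ are affinely independent, some $u'=u+O(r)$ exposes the corresponding face of $P'$. For a facet this direction is unique. We have
$$\langle\hat x_j,u'\rangle-h_{P'}(u')=\psi_{\hat x_j}(u)+O(r).$$

If the flag of $\hat x_j$ ends in $G$, then (6) gives $\psi_{\hat x_j}(u)=s$. Otherwise $F_\kappa$ has a vertex outside $G$, and $\psi_{\hat x_j}(u)\le s-c\gamma_\kappa\le-s$. Since $s/r\to\infty$, the face is recovered exactly when none of the $\ell$ flags ends in $G$. These flags are asymptotically independent and uniform, and $d!$ flags end in each simplicial facet. ∎

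Choosing the size of the model from the data is one of the questions raised in [SC, Section 6]. Let $\mathrm{RSS}_q$ be the least residual sum of squares for $\Delta^q$.

**Corollary 3.4.** *Let $P$ have $k\ge2$ vertices, fix $\bar q>k$, and let $\mathrm{pen}_n=o(n)$. A minimizer of $\mathrm{RSS}_q+q\,\mathrm{pen}_n$ over $1\le q\le\bar q$ equals $k$ with probability tending to one if and only if $\mathrm{pen}_n-\sigma^2b_n\to\infty$.*

*Proof.* Polytopes with fewer than $k$ vertices are bounded away from $P$ by Lemma 2.2. The uniform law of large numbers in [SC, Section 3.1] thus gives $\mathrm{RSS}_q-\mathrm{RSS}_k\ge cn$ for $q<k$, with probability tending to one.

For $q>k$, apply (15) to $q$ and to $k$ with the same coupling. This gives
$$\mathrm{RSS}_k-\mathrm{RSS}_q-(q-k)b_n\Rightarrow-2\sum_{j\le q-k}\log\Gamma_j.$$
Tightness proves sufficiency. For $q=k+1$ the limit is unbounded above, which proves necessity. ∎

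### 3.3 Linear Images of the Spectraplex

When $d=2$, a generic image of $\mathcal O^p$ is represented by at least $2^{\binom{p-1}2}$ orbits of pencils [PSV, Theorem 2.1]. The set itself nevertheless has a normal limit.

**Theorem 3.5.** *Assume (A1)–(A3) and let $\mathcal C=\mathcal O^p$. For Lebesgue-almost every pencil $A$, the following holds with $K^\star=A(\mathcal O^p)$. Let $v(u)$ be a unit top eigenvector of $A(u)$. The functions $u\mapsto v(u)^TE(u)v(u)$, with $E$ a symmetric pencil, form a space of dimension $D=d\binom{p+1}2-\binom p2$. In $L^2(\mu)$, the error $\sqrt n(h_{\hat K_n}-h_{K^\star})/\sigma$ converges in law to a standard Gaussian element of this space. In particular,*
$$n\,\rho(\hat K_n,K^\star)^2\Rightarrow\sigma^2\chi^2_D.$$

*Proof.* Take $A$ as in Lemma 2.6. If $A'$ also represents $K^\star$, then $\Psi(A')$ vanishes on the graph of $h_{K^\star}$. Irreducibility forces $\Psi(A')=\Psi(A)$. By consistency and boundedness, the fitted pencils therefore satisfy $\Psi(\hat A_n)\to\Psi(A)$.

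Choose a $D$-dimensional space $\mathcal S$ on which $\Psi'(A)$ is injective. By the inverse function theorem, $E\mapsto\Psi(A+E)$ maps a neighborhood of zero in $\mathcal S$ diffeomorphically onto a neighborhood of $\Psi(A)$ in the real points of $\mathcal V$. Eventually, then, $\hat K_n=(A+\hat E_n)(\mathcal O^p)$, where $\hat E_n\to0$ minimizes the empirical loss over $\mathcal S$.

Irreducibility implies that $A(u)$ has simple spectrum for almost every $u$. So $E\mapsto\lambda_{\max}(A(u)+E(u))$ is Lipschitz and has derivative $\dot h_E(u)=v(u)^TE(u)v(u)$ at zero.

By implicit differentiation, $\dot h_E=0$ if and only if $\Psi'(A)E$ vanishes on the graph of $h_{K^\star}$. This polynomial has degree less than $p$ in $t$, so it vanishes there only if it is zero. Hence $E\mapsto\dot h_E$ has rank $D$ and is injective on $\mathcal S$.

By dominated convergence, the population loss is $1+\|\dot h_E\|^2+o(|E|^2)$. We now apply [vdV, Theorem 5.23]. It gives the usual sandwich limit for a consistent M-estimator whose loss is almost surely differentiable at the minimizer, is locally Lipschitz with a square-integrable constant, and has a nondegenerate quadratic expansion in mean. Here the limiting covariance of $\sqrt n\hat E_n$ is the inverse of the form $\|\dot h_E\|^2$. The delta method finishes the proof. ∎

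Write $a_n\asymp_Pa_n'$ if both $a_n/a_n'$ and $a_n'/a_n$ are bounded in probability.

**Theorem 3.6.** *Assume (A1)–(A3), let $\mathcal C=\mathcal O^p$, and let $K^\star$ be any linear image of $\mathcal O^{p-1}$. Then*
$$n\,\rho(\hat K_n,K^\star)^2\asymp_P\begin{cases}1&\text{if }K^\star\text{ is a point},\\ \log\log n&\text{if }K^\star\text{ is any other polytope},\\ \log n&\text{if }K^\star\text{ is not a polytope and }\beta>d+1.\end{cases}$$

*Proof.* The first case is Proposition 3.2. For the others, block diagonal pencils show that $\operatorname{conv}(K^\star\cup\{x\})\in\mathcal K$ for every $x$.

*Polytopes.* The upper bound is in Proposition 2.7. Apply (14) with one added vertex and $z=0$. It shows that $Q(\hat f)\ge\log L$ with probability tending to one. By (9) and Markov's inequality, $\mathbb P(\|\hat f\|\le a\sqrt{\log L})\le Ca+o(1)$ for every $a>0$.

*Other sets: upper bound.* With probability tending to one, all $|\varepsilon_i|\le n^{1/\beta}$. Recentering the truncated noise changes $M_n(f)$ by at most $Cn^{1/\beta}\|f\|_\infty$.

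Apply Bernstein's inequality on a uniform net of size $n^C$, using (1). With probability tending to one, simultaneously for all dyadic $\varrho\in[n^{-1/2},1]$ and all $f=h_K-h_{K^\star}$ with $K\in\mathcal K$ and $\|f\|\le\varrho$,
$$\big|M_n(f)+n\|f\|^2\big|\le C\big(\varrho\sqrt{nL}+n^{1/\beta}\varrho^{2/(d+1)}L\big)\le C\varrho\sqrt{nL}.\tag{16}$$
The last step uses $\beta>d+1$. This gives the upper bound. It also gives the lower bound once we show that $\max M_n\ge cL$ with probability tending to one.

*Other sets: lower bound.* The semialgebraic function $h=h_{K^\star}$ is $C^2$ on a dense open set with finitely many components. If its Hessian vanished there, $K^\star$ would be a polytope. So $h$ is $C^2$ near some closed spherical cap $U$ and has nonzero Hessian at its center.

Put $\varrho=a\sqrt{L/n}$, with $a>0$ to be chosen. The image under $\nabla h$ of the concentric cap of half the radius is connected and is not a point. That cap therefore contains $N\ge n^c$ directions $\nu_j$ whose points $y_j=\nabla h(\nu_j)$ are $C_2\varrho^{1/(d+1)}$-separated, where $C_2$ is a large constant.

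Choose $t_j>0$ so that $g_j=(\langle y_j+t_j\nu_j,\cdot\rangle-h)_+$ has norm $\varrho$. By (1), $t_j=\|g_j\|_\infty\le C\varrho^{2/(d+1)}$.

Suppose $u\in U$ and $g_j(u)>0$. Then $h(u+w)\ge h(u)-t_j+\langle y_j,w\rangle$ for all $w$. Taylor's formula with $|w|=\sqrt{t_j}$ gives $|y_j-\nabla h(u)|\le C\sqrt{t_j}$. Thus the functions $g_j\mathbf 1_U$ have disjoint supports. The proof of (2), with $B=h-\langle y_j,\cdot\rangle$, $u_0=\nu_j$ and small $c_0$, gives $\|g_j\mathbf 1_U\|\ge c\varrho$.

By Bernstein's inequality, with probability tending to one the design satisfies, for all $j$,
$$cn\varrho^2\le\sum_{u_i\in U}g_j(u_i)^2\le\sum_ig_j(u_i)^2\le2n\varrho^2.$$
Condition on such a design. The sums $S_j=\sum_{u_i\in U}\varepsilon_ig_j(u_i)$ are independent, and their Berry–Esseen errors are at most $n^{-c}$. For a small $c_1$ independent of $a$, each exceeds $c_1aL$ with probability at least $N^{-1/2}$. The largest, $S_{j^*}$, therefore exceeds $c_1aL$ with probability tending to one.

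The noise outside $U$ is independent of $j^*$, so its contribution is $O_P(\sqrt L)$. Hence
$$M_n(g_{j^*})\ge(2c_1a-2a^2)L-O_P(\sqrt L).$$
Take $a=c_1/2$. ∎

### 3.4 Sets Outside the Model

The preceding results assume $K^\star\in\mathcal K$. Outside the model, the Hessian hypothesis of [SC] cannot simply be dropped, even when the minimizers form a single orbit.

**Proposition 3.7.** *Assume (A1)–(A3) with $d=2$ and $\mathcal C=\Delta^q$, $q\ge3$. For every positive sequence $r_n\downarrow0$ there is a smooth convex body $K^\star$ with a unique $\rho$-nearest set $P\in\mathcal K$, such that $\mathbb P(d_H(\hat K_n,P)\le r_n)\to0$.*

*Proof.* Let $P\in\mathcal K$ be a nearest set to the unit disc. It does not contain the disc, since otherwise shrinking it would reduce the distance. It has exactly $q$ vertices, since otherwise adding a point of the disc would reduce the distance.

Choose a smooth function $\chi\ge0$ on the circle that vanishes exactly at the edge normals of $P$. Make it so flat that $\chi\le r_n/n$ within distance $\sqrt{r_n}$ of these normals, for every $n$. For small $\eta>0$, the function $1-\eta(\chi+\chi'')$ is the support function of a smooth convex body $K^\star$. Integration by parts gives, for every polygon $K$,
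$$\rho(K,K^\star)^2=\|h_K-1\|^2+\frac\eta\pi\sum_{\text{edges }e}|e|\,\chi(\nu_e)+\text{const}.\tag{17}$$
Both terms are minimized by $P$. Every minimizer therefore has its edge normals among those of $P$. The support functions of such polygons form a convex set, so the minimizer is unique.

Suppose $d_H(\hat K_n,P)\le r_n$. By Lemma 2.2, the vertices and edge normals of $\hat K_n$ are within $O(r_n)$ of those of $P$. Rotating $\hat K_n$ about the origin by $\pm r_n$ then changes (17) by $O(r_n/n)$.

The loss is locally Lipschitz in the vertices, with a square-integrable constant, and is almost surely differentiable at $P$. By [vdV, Lemma 19.31], its centered empirical process is linear up to $o_P(r_n)$ on $O(r_n)$-neighborhoods of $P$. The two rotations thus change the average empirical loss by
$$r_nn^{-1/2}\big(\pm S_n+o_P(1)\big).$$
Here $S_n$ is asymptotically normal with variance at least $4\sigma^2\|h_P'\|^2>0$. Outside an event of vanishing probability, one of the rotations lowers the loss. This contradicts the definition of $\hat K_n$. ∎

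## 4 Conclusions and Future Directions

Theorem 3.1 and Proposition 3.2 give the limit law of the least-squares polytope at every set in the simplex model. Three questions remain.

**Limit laws for singular pencils.** Theorem 3.6 gives exact orders, but in its last two cases it gives no constants or limit laws. Nongeneric images of $\mathcal O^p$ that have no smaller representation are not covered.

**Heavier tails.** Proposition 3.2, Theorem 3.5 and Proposition 3.7 use only a finite variance. We have not determined the weakest moment conditions for Theorems 3.1 and 3.6.

**Local minimizers.** As in [SC], our results concern global minimizers. The surplus vertices have very small normal cones, and we do not know whether alternating minimization finds them.
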